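\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\WW}{\mathbb W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Wild metacyclic-by-tame extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We determine all ramification filtrations of Galois extensions of $k((t))$ whose wild inertia group is metacyclic or abelian. There is no restriction on $p$, on the nilpotency class, or on the tame action. In particular, this settles the case of $\ZZ/p^n\rtimes\ZZ/m$ for every $m$; the case $p\nmid m$ is due to Obus and Pries. The answer consists of one congruence and one explicit condition for each quotient with cyclic center. An example shows that such quotients no longer suffice for $p$-groups with three generators.
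\end{abstract}

\maketitle

\section{Introduction}

Let $K=k((t))$, where $k$ is algebraically closed of characteristic $p>0$. The group of a finite Galois extension of $K$ has the form $G=P\rtimes\langle\mu\rangle$, where $P$ is a $p$-group and $\mu$ has order $m$ prime to $p$. For cyclic $P$, Obus and Pries \cite{OP}, building on Schmid \cite{Sch}, determined which ramification filtrations occur. We do so whenever $P$ is abelian or \emph{metacyclic}, that is, an extension of a cyclic group by a cyclic group. This includes every semi-direct product of $\ZZ/p^n$ by a finite cyclic group.

A \emph{filtration} is a decreasing, left-continuous family $(P^r)_{r>0}$ of normal subgroups of $G$, equal to $P$ for small $r$ and trivial for large $r$. It \emph{occurs} if it is the upper ramification filtration of $L/L^P$ for some $G$-Galois extension $L/K$. The filtration of $L/K$ is then $G^r=P^{mr}$. A quotient $Q$ of $P$ carries the image filtration. We write $u(Q)$ for its last jump, with $u(1)=0$. Put
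\[
\Sigma(B)=\{B\}\cup\{u\in\ZZ : u>B,\ p\nmid u\}.
\]
Given a triple $(A,a,b)$, let $S=a+b$. The triple is \emph{exceptional} if $A=S$, or if $A<S$ and $S$ is an integer prime to $p$. Put
\[
\Sigma(A,a,b)=\begin{cases}
\{a+\frac bp\}\cup\{u\in\ZZ : a+\frac bp<u<S\}\cup\Sigma(S)&\text{if it is exceptional},\\
\Sigma(\max(A,S))&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{Tmain}
Let $P$ be metacyclic or abelian. A filtration occurs if and only if it satisfies the following conditions. In {\rm(a)--(d)}, $Q$ runs through the nontrivial quotients of $P$ with cyclic center, and $C$ is the central subgroup of order $p$ of $Q$.
\begin{enumerate}
\item[(a)] If $Q$ is cyclic, or is a dihedral, semidihedral or generalized quaternion $2$-group of order at least $16$, then $u(Q)\in\Sigma(p\,u(Q/C))$.
\item[(b)] If $Q$ is the dihedral group $D_4$ of order $8$, with four-subgroups $V$ and $V'$, then $u(Q)\in\Sigma(u(Q/V)+u(Q/V'))$.
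\item[(c)] If $Q$ is the quaternion group $Q_8$, and $u_1\le u_2$ are the first and last jumps of $Q/C$, then $u(Q)\in\Sigma(2u_2,u_2,u_1)$.
\item[(d)] For every other $Q$, the elements of order dividing $p$ form a group $\Omega\simeq(\ZZ/p)^2$, and the condition is
\[
u(Q)\in\Sigma\bigl(p\,u(Q/\Omega),\ u(Q/C),\ u(Q/\Cent_Q(\Omega))\bigr).
\]
\item[(e)] There is a primitive $m$th root of unity $\zeta\in k$ such that, for each jump $r$, the action of $\mu$ on $P^r/P^{r+}$ is annihilated by the minimal polynomial of $\zeta^r$ over $\FF_p$.
\end{enumerate}
\end{theorem}

Conditions (a)--(d) force the jumps to lie in $\ZZ[1/p]$ and the groups $P^r/P^{r+}$ to be elementary abelian, so (e) makes sense. For cyclic $P$, conditions (a) and (e) are those of \cite[Thm.\ 1.1]{OP}. The exceptional triples account for all failures of the Hasse--Arf property for metacyclic $p$-groups.

Section \ref{Sframe} fixes notation and relates ramification to the convergence of Taylor series. Section \ref{Swild} computes the last jump of a metacyclic extension from its equations. Section \ref{Stame} treats the tame action, and Section \ref{Smain} contains the proof of the theorem. Section \ref{Sex} writes out the conditions for two families, one of which contains the affine groups $\ZZ/p^n\rtimes(\ZZ/p^n)^*$ for odd $p$. It also shows that, for general $P$, a filtration can occur on every quotient with cyclic center without occurring on $P$. We do not classify the filtrations for general $P$.

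The closest earlier result for nonabelian $P$ is Elder's classification \cite{El} for $|P|=p^3$ and $m=1$, which allows any perfect residue field and also covers the Heisenberg group. The group $D_4$ was treated before by Weaver \cite{We}. Conditions (b) and (c), and (d) for $|Q|=p^3$, reformulate their results. Chinburg, Guralnick and Harbater \cite[\S14]{CGH} study the filtrations of dihedral, semidihedral and quaternion extensions. The case of abelian $P$ with $m=1$ is essentially classical.

Formulas for the jumps of a \emph{given} extension were found by Abrashkin \cite{Ab1,Ab2} in nilpotency class less than $p$, and by Imai \cite{Im} for unitriangular groups. Metacyclic groups have unbounded class, but the element $\cF$ of Section \ref{Slast} is modeled on Abrashkin's generators and on his description of them by a connection. Frobenius modules were used by Kramer-Miller \cite{KM} to study the growth of jumps in $p$-adic Lie towers.

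\section{Framework}\label{Sframe}

This section introduces the groups and rings used in the computation. Let $L_0=K(x)=k((1/x))$, where $x^m=1/t$. Let $\Gamma$ be the Galois group of the maximal pro-$p$ extension $\tilde L$ of $L_0$. It is a free pro-$p$ group. For a homomorphism $\rho$ from $\Gamma$ to a finite $p$-group, $u(\rho)$ denotes the last jump of the filtration $\rho(\Gamma^r)$. We write $\Phi(P)$ for the Frattini subgroup of $P$.

\subsection{Metacyclic groups with cyclic center}

For $j\ge1$, consider
\[
H=\langle\sigma,c\mid \sigma^{p^n}=1,\ c^{p^j}=\sigma^{\eps p^{n-1}},\ c\sigma c^{-1}=\sigma^\alpha\rangle .
\]
The parameters depend on an integer $s$ with $p^s\ge3$. We put $\eps'=1$ if $n=s+j$ and $\eps'=0$ otherwise, and allow two types.
\begin{enumerate}
\item[$(+)$] $\alpha=\exp(p^s)$, $n=s+j$ and $\eps=0$.
\item[$(-)$] $p=2$, $\alpha=-\exp(2^s)$, $2\le n\le s+j$ and $\eps\in\{0,1\}$. If $j\ge2$, we require $(\eps,\eps')\ne(0,0)$.
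\end{enumerate}
The groups of type $(-)$ with $j=1$ are the dihedral, semidihedral and generalized quaternion groups. Call $H$ \emph{large} if it has type $(+)$, or has type $(-)$ with $j\ge2$ and $n\ge3$. In a large $H$, the elements of order dividing $p$ form the group
\[
\Omega=\langle\sigma^{p^{n-1}},\ \sigma^{\eps p^{n-2}}c^{p^{j-1}}\rangle\simeq(\ZZ/p)^2 .
\]
The element $\sigma^\beta c^\nu$ centralizes $\Omega$ if and only if $\eps\nu+\eps'\beta\equiv0\bmod p$. The quotient $H/\Omega$ has the same presentation as $H$, with $(n-1,j-1)$ in place of $(n,j)$.

\begin{lemma}\label{Lgroup}
Let $Q$ be a nonabelian metacyclic $p$-group with cyclic center. Then one of the following holds.
\begin{enumerate}
\item[(i)] $Q=H$ has type $(-)$, and either $j=1$ or $H$ is large.
\item[(ii)] $\Omega\subset Q\subset H$ with $H$ of type $(+)$, and both characters $\sigma^\beta c^\nu\mapsto\beta,\nu\bmod p$ are nontrivial on $Q$.
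\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cyclic normal subgroup, of order $p^{n_0}$, with cyclic quotient, of order $p^j$. If $p=2$, choose it if possible so that the action on it is trivial modulo $4$. A suitable generator of the quotient acts by $\exp(p^s)$ or by $-\exp(2^s)$, where $p^s\ge3$ and $n_0\le s+j$.

In the first case, put $n=s+j$ and push the extension out along $\ZZ/p^{n_0}\hookrightarrow\ZZ/p^n$. The invariants and the norms in $\ZZ/p^n$ both equal $p^j\ZZ/p^n$. So the new extension splits, and $Q\subset H$. The abelianization of $Q$ has order $p^{s+j}>4$, so $Q$ is not generalized quaternion. It therefore contains a copy of $(\ZZ/p)^2$, which must be $\Omega$. As $\Omega$ is not central in $Q$, we obtain (ii).

In the second case, the invariants in $\ZZ/2^{n_0}$ have order $2$, which gives the presentation with $n=n_0$. Suppose $j\ge2$. If $\eps=\eps'=0$, then $c^{2^{j-1}}$ is a second central involution, which is impossible. If $n=2$, then $\eps=1$ and $\sigma$ acts on the normal subgroup $\langle c\rangle$ by $1+2^j$, contrary to our choice.
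\end{proof}

\subsection{Witt vectors and degrees}

On an algebraic closure of $L_0$, let $\deg$ be the negative of the valuation, with $\deg x=1$. Let $\WW$ be the ring of Witt vectors of this field, with Frobenius $\ph$. A bar denotes reduction modulo $p$. For $\xi=\sum p^l[\xi_l]$, put $\deg_i\xi=\max_{l<i}\deg\xi_l$. This function is ultrametric on $\WW/p^i$, and
\[
\deg_i\ph\xi=p\deg_i\xi,\qquad \deg_i(\xi\xi')\le\max_{l+l'=i+1}(\deg_l\xi+\deg_{l'}\xi').
\]
Fractions $\xi/p^i$ are taken in $\WW[1/p]/\WW$, and $\deg(\xi/p^i)=\deg_i\xi$.

We identify $x$ with $[x]$. A \emph{polynomial} is an element of the $p$-adic closure of $W(k)[x]$. For polynomials, $\deg_i$ is the usual degree modulo $p^i$. Let $\xi^\circ$ be the sum of those terms of a polynomial $\xi$ whose exponents are divisible by $p$. Call $\xi$ \emph{reduced} if $\xi^\circ=0$.

Let $\Lambda\subset\WW$ be the $p$-adically complete unramified extension of $W(k)((1/x))$ with residue field $\tilde L$. Since $x$ is a $p$-basis of $\tilde L$, the ring $\Lambda/p^i$ is formally \'etale over $W_i(k)[x]$. So $\theta=x\,d/dx$ extends to $\Lambda$, and $\theta\ph=p\ph\theta$.

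\subsection{Taylor series and ramification}

There is a unique $W(k)$-algebra map $\tau:\Lambda\to\Lambda[[e]]$ with $\tau x=x(1+e)$ which is the identity modulo $e$. The coefficient of $e$ in $\tau\xi$ is $\theta\xi$. Extend $\ph$ by $\ph e=e^p$, and put $\ell=\log\bigl((1+e^p)(1+e)^{-p}\bigr)\in pe\ZZ_p[[e]]$. Then $\ell^i/i!\in p\ZZ_p[[e]]$ for $i\ge1$, and
\begin{equation}\label{Etaylor}
\ph\tau\xi=\sum_{i\ge0}\frac{\ell^i}{i!}\,\tau\ph\theta^i\xi .
\end{equation}
Indeed, both sides are ring homomorphisms, and they agree on $W(k)[x]$ and modulo $e$.

Say that a series $\sum\xi_ie^i$ over $\WW/p^n$ \emph{converges at $r$} if $\deg_n\xi_i-ir\to-\infty$. The next lemma is a form of the familiar description of upper ramification by discs; compare \cite{AS}.

\begin{lemma}\label{Ldisc}
Let $r>0$ be rational. An element $\xi\in\Lambda/p^n$ is fixed by $\Gamma^r$ if and only if $\tau\xi$ converges at $r$.
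\end{lemma}

\begin{proof}
First let $n=1$. The elements with convergent series form a $\Gamma$-stable $L_0$-subalgebra of $\tilde L$. So it suffices to consider a finite Galois extension of $L_0$, with group $\Delta$ and uniformizer $\pi$, and to show that $\tau\pi$ converges at $r$ exactly when $\Delta^r=1$.

Write $1/x=F(\pi)$ with $F\in k[[\Pi]]$. For $\Pi$ in the open unit disc, Weierstrass preparation gives $\deg(F(\Pi)-1/x)=\sum_{\delta\in\Delta}\deg(\Pi-\delta\pi)$. Let $\psi$ be the Herbrand function. By \cite[IV, \S3, Lemma 3]{Se}, the preimage under $F$ of the disc $\deg(\,\cdot-1/x)\le-1-r$ is the union of the discs
\[
\deg(\Pi-\delta\pi)\le-(1+\psi(r))/|\Delta| .
\]
Each contains $|\Delta^r|$ conjugates of $\pi$, and so maps with degree $|\Delta^r|$. The series $\tau\pi$ is the local inverse of $F$. It converges on the whole disc exactly when this degree is $1$.

For general $n$, the ring of convergent series surjects onto the corresponding ring for $n=1$, with nilpotent kernel. By formal \'etaleness it contains $\tau(\Lambda^{\Gamma^r}/p^n)$. Conversely, if $\tau\xi$ converges, then $\bar\xi$ is fixed by $\Gamma^r$. Subtract a fixed lift of $\bar\xi$, divide by $p$, and use induction.
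\end{proof}

\section{Wild metacyclic extensions}\label{Swild}

In this section we find equations for a homomorphism $\rho:\Gamma\to H$, compute $u(\rho)$, and deduce that (a)--(d) are necessary. We assume that both characters $\sigma^\beta c^\nu\mapsto\beta,\nu\bmod p$ are nontrivial on the image of $\rho$. In type $(-)$ we assume that $\rho$ is surjective.

\subsection{Equations}

By Artin--Schreier--Witt theory, the character $\Gamma\to H/\langle\sigma\rangle$ obtained from $\gamma\mapsto\rho(\gamma)^{-1}$ lifts to a character $\nu:\Gamma\to\ZZ_p$ given by
\[
\ph z-z=g,\qquad \gamma z=z+\nu(\gamma),
\]
with $z\in\Lambda$ and $g$ a reduced polynomial. Write $\rho(\gamma)^{-1}=\sigma^{\beta(\gamma)}c^{\nu(\gamma)}$.

Put $\eta=\theta z$. It is a polynomial, because $\eta=p\ph\eta-\theta g$. Let $v_i=\deg_i\eta$ for $i\ge1$, let $v_i=0$ for $i\le0$, and let $v=v_1$. Then
\[
v_i=\max(pv_{i-1},\deg_ig),\qquad \deg_iz\le v_i/p .
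\]
By Schmid's formula \cite{Sch}, \cite[\S3.3]{OP}, $v_i$ is the last jump of $\nu\bmod p^i$.

\begin{lemma}\label{Lexp}
Suppose $\deg_i\xi\le v_i$ for all $i$. Then $\exp(p^s\xi)=1+p^s(\xi+\xi^\sharp)$, where $\deg_i\xi^\sharp\le pv_{i-1}$ for all $i$.
\end{lemma}

\begin{proof}
We have $\xi^\sharp=\sum_{l\ge2}(p^{s(l-1)}/l!)\xi^l$. The $l$th coefficient has valuation $o\ge(l-1)(s-\frac1{p-1})$, so $p^o\ge l$. The $l$th term therefore has $\deg_i$ at most $lv_{i-o}\le pv_{i-1}$.
\end{proof}

In type $(+)$, put $U_0=1$ and $\lambda_0=0$. In type $(-)$, we represent the sign character by a splitting function of Dwork \cite{Dw}. Let $\cN$ be the ring of all $\xi\in\WW$ with $\deg_i\xi\le(i-1)v$ for every $i$. Let $g_0=\sum[\kappa_l]x^l$ be the lift of $\bar g$ with Teichm\"uller coefficients.

\begin{lemma}\label{Ldwork}
In type $(-)$, there is $U_0\in\Lambda$ with $U_0\equiv1+2z\bmod4$, $\gamma U_0=(-1)^{\nu(\gamma)}U_0$ and $\ph U_0\in\cN$. Moreover $\lambda_0:=U_0^{-1}\theta U_0$ is a polynomial in $2x^v\ph^{-1}(\cN)$.
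\end{lemma}

\begin{proof}
Let $E$ be the Artin--Hasse exponential, and choose $\varpi\in2\ZZ_2^*$ with $E(\varpi)=-1$. Put $\Theta=\prod_lE(\varpi[\kappa_l]x^l)\in\cN$. Since $\Theta\equiv1+2g\bmod4$, the equation $\ph U_0=\Theta U_0$ has a solution congruent to $1+2z$ modulo $4$. Induction on $i$ in this equation gives $2\deg_iU_0\le(i-1)v$.

Let $\delta_i=\sum_{l\le i}2^{-l}\varpi^{2^l}$. The full sum is $\log(-1)=0$, so $2^i\delta_i$ has valuation at least $2^{i+1}-1$. The polynomial $R=\exp(-2\sum_i\delta_i\ph^ig_0)$ satisfies $\ph R=\Theta^2R$. Hence $U_0^2\in\ZZ_2^*R$. Thus $\gamma U_0=\pm U_0$, and the sign can be read off modulo $4$. Also $\lambda_0=-\sum_i2^i\delta_i\ph^i\theta g_0$, which gives the last claim.
\end{proof}

Put $U=U_0\exp(p^sz)$, so that $\gamma U=\alpha^{\nu(\gamma)}U$. Define polynomials
\[
\lambda=U^{-1}\theta U=\lambda_0+p^s\eta,\qquad q=U_0(\ph U_0)^{-1},\qquad h=1-U(\ph U)^{-1}.
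\]
By Lemma \ref{Lexp} applied to $-g$,
\begin{equation}\label{Eh}
h=(1-q)+p^sq\,(g+g^*),\qquad \deg_ig^*\le pv_{i-1}.
\end{equation}

By Hilbert's Theorem 90, there is $y\in\Lambda/p^n$ with $\gamma y=\alpha^{\nu(\gamma)}y+\beta(\gamma)$. Then
\[
\ph y-y=f\,\ph U
\]
with $f$ fixed by $\Gamma$. Adding $\xi U$ to $y$, with $\xi$ fixed by $\Gamma$, adds $\ph\xi-\xi+h\xi$ to $f$. Since $p\mid h$, successive approximation lets us assume that $f$ is a reduced polynomial. Conversely, any reduced pair $(g,f)$, with a choice of solutions, defines a homomorphism $\Gamma\to H$.

Let $d=\deg_1f$. In type $(-)$, replacing $c$ by $\sigma c$ preserves the form of the presentation and replaces $\bar f$ by $\bar f+\bar g$. So we can and do assume that $\deg_1(f+g)=\max(d,v)$ in that type. In both types, the jump of the character $\eps\nu+\eps'\beta\bmod p$ is then
\[
b=\max(\eps v,\eps'd).
\]
This is prime to $p$, except that $b=0$ for dihedral $H$.

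Put $\omega=U^{-1}\theta y$. Differentiating the equation for $y$ gives, modulo $p^n$,
\begin{equation}\label{Eomega}
\omega=p\ph\omega+h\omega-\theta f-pf\ph\lambda .
\end{equation}
So $\omega$ is a polynomial. Put
\[
I=\omega/p^n+\eps\eta/p^{j+1},\qquad D=\deg I,\qquad D'=\deg pI,\qquad D''=\deg p^2I .
\]
The last two terms of (\ref{Eomega}) are reduced, and $\eta^\circ=p\ph\eta$. Hence
\begin{equation}\label{EI}
\omega^\circ=p\ph\omega+(h\omega)^\circ,\qquad I^\circ=p\ph I+(h\omega)^\circ/p^n .
\end{equation}
In type $(-)$ we have $\omega\equiv f\bmod2$ and $h\equiv2g\bmod4$, so
\begin{equation}\label{Efour}
\omega^\circ\equiv2f(f+g),\qquad \eta^\circ\equiv2g^2\pmod 4 .
\end{equation}

Finally, for reduced $g'$, the substitution
\begin{equation}\label{Elift}
(g,f)\mapsto(g+p^jg',\ f+\eps p^{n-1}g')
\end{equation}
only changes the lift $\nu$. It leaves $\rho$ and $I$ unchanged.

\subsection{Degree estimates}

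For $1\le i\le n$, put $d_i=\deg_i\omega$ and $t_i=\max(d_i,\frac32v_{i-s})$. Thus $t_1=d$.

\begin{lemma}\label{Lgrowth}
Let $1\le i<n$. Then $t_{i+1}\ge pt_i$. In type $(-)$, also $t_{i+1}\ge t_i+v$. Moreover
\begin{equation}\label{Ehomega}
\deg_{i+1}(h\omega)\le\max(v+t_i,\ v_{i+1-s}+t_{i+1-s}),
\end{equation}
where the first entry is omitted in type $(+)$ and the second is omitted if $i<s$.
\end{lemma}

\begin{proof}
We use induction on $i$. The inequalities for smaller indices, together with (\ref{Eh}) and $q\in\cN$, give (\ref{Ehomega}). In type $(-)$ with $i=1$, (\ref{Efour}) gives $t_2=d_2\ge d+\max(d,v)$, as required. In type $(-)$ with $i\ge2$ we then have $t_i>v$. So in all remaining cases it suffices to prove $t_{i+1}\ge pt_i$.

Suppose $t_{i+1}<pt_i$. Then $\frac32v_{i+1-s}<pt_i$, so $\frac32v_{i-s}<t_i$ and $t_i=d_i$. The first entry of (\ref{Ehomega}) is less than $2t_i$. The second is less than $(\frac23+p^{-s})pt_i\le pt_i$. Now (\ref{EI}) gives $d_{i+1}\ge pd_i$, a contradiction.
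\end{proof}

Let $\cM=\{\xi\in\WW/p^n:\deg_i\xi\le t_i\text{ for }1\le i\le n\}$, and let $\cR=x^{-d}\cM$. Lemma \ref{Lgrowth} gives $t_l+t_{l'}-d\le t_{l+l'-1}$. So $\cR$ is a ring and $\cM$ is an $\cR$-module. Both are stable under $\ph^{-1}$ and $p\ph$. In type $(-)$, $\cR$ contains the image of $\cN$.

\begin{lemma}\label{Lring}
The elements $\ph U^{\pm1}$, $U^{\pm1}$ and $\lambda$ lie in $\cR$. The elements $\omega$, $f$, $\ph y$ and $y$ lie in $\cM$.
\end{lemma}

\begin{proof}
For $s<i\le n$, we have $v_{i-s}\le\frac23t_i$ and $d\le p^{-s}t_i\le\frac13t_i$. Hence $v_{i-s}\le t_i-d$. The first claim now follows from Lemma \ref{Lexp}, applied to $\ph z$, and Lemma \ref{Ldwork}.

By definition $\omega\in\cM$, so $\theta f+pf\ph\lambda\in\cM$ by (\ref{Eomega}). As $f$ is reduced, $\deg_i\theta f=\deg_if$. Induction on $i$ gives $f\in\cM$. Therefore $\ph y-y\in\cM$, which implies $\ph y\in\cM$.
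\end{proof}

\subsection{The last jump}\label{Slast}

\begin{proposition}\label{Plast}
We have $u(\rho)=\max(D,\ v_j+b/p)$. In type $(-)$, also $u(\rho)\ge D'+v/2$.
\end{proposition}

\begin{proof}
Let $u=\max(D,v_j+b/p)$. Then $u>v_j$; in the dihedral case this holds because $D\ge d_2>v$. By (\ref{Elift}), we may assume $v_{j+1}=pv_j$. Then $t_n\le\max(D,2v_j)$, so
\begin{equation}\label{Ecrude}
t_n<2u,\qquad t_{n-1}<u,\qquad t_{n-s}<2p^{-s}u\quad(\text{if }n>s).
\end{equation}
Put
\[
\cF=(\omega U-y\lambda)/p^n+\eps\eta/p^{j+1}.
\]

\emph{Step 1: $\deg\cF=u$ and $\deg_n\lambda<u$.} We prove the second assertion of the proposition along the way.

Suppose first that $|H|=8$. Then $D'\le\max(d,v)$, and
\[
\cF-I=(zf+yg)/2,\qquad I^\circ=(f^2+fg+\eps g^2)/2 .
\]
If $\eps=0$ or $d\ne v$, then $D\ge d+\max(d,v)>\deg(\cF-I)$ and $u=D$. Also $D\ge D'+v/2$, since $D'=d$ if $\eps=0$, and $D\ge2\max(d,v)$ if $\eps=1$. If $\eps=1$ and $d=v$, then $(\bar z\bar f+\bar y\bar g)^2$ has the same leading term as $\bar f\bar g(\bar f+\bar g)$. So $\cF-I$ has degree $3v/2=v+b/2$, which is not an integer. In either case $\deg\cF=u\ge D'+v/2$ and $\deg_2\lambda\le v<u$.

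Now let $|H|\ne8$. Call a term \emph{small} if its degree is less than $u$. By Lemma \ref{Lexp}, $U=U_0+p^sU_0z^*$ with $\deg_iz^*\le v_i/p$. Hence
\[
\cF-I=(U_0\omega z^*-y\eta)/p^{n-s}+\bigl((U_0-1)\omega-y\lambda_0\bigr)/p^n .
\]
The first summand vanishes if $n\le s$. Otherwise it differs from $-\eps'[\bar y]\eta/p^j$ by a term of degree at most
\[
t_{n-s}+v_j/p<(2p^{-s}+p^{-1})u\le u .
\]

The second summand occurs only in type $(-)$. In that type $v\le u/2$. This is clear if $j\ge2$; if $j=1$, then $n\ge3$ and $2v<t_n\le\max(D,2v)$. By Lemmas \ref{Ldwork} and \ref{Lring}, both $y\lambda_0/2^n$ and $\lambda_0/2^n$ have degree at most $v+t_{n-1}/2$, and so are small. Since $\deg_n(p^s\eta)\le v_j$, this proves $\deg_n\lambda<u$ in both types.

Next, $U_0-1-2[\bar z]$ is divisible by $4$ and lies in $\ph^{-1}(\cN)$, so it lies in $2\cN$. Its contribution has degree at most $t_{n-1}$ and is small. What remains is
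\[
[\bar z]\omega/2^{n-1}=2[\bar z]I-\eps[\bar z]\eta/2^j .
\]
By (\ref{EI}), (\ref{Ehomega}) and (\ref{Ecrude}), $2D'=\deg(2\ph I)<\frac32u$. Thus $D'+v/2<u$, and $2[\bar z]I$ is small.

In both types we conclude that, up to small terms,
\[
\cF=I-(\eps[\bar z]+\eps'[\bar y])\eta/p^j .
\]
The last term vanishes if $b=0$. Otherwise it has degree $v_j+b/p\notin\ZZ$. Since $I$ has integral exponents, $\deg\cF=u$.

\emph{Step 2: $u(\rho)=u$.} Modulo $p^n$, put
\[
Y=\begin{pmatrix}U&y\\0&1\end{pmatrix},\qquad \mathbf A=Y^{-1}\ph Y,\qquad \mathbf B_i=Y^{-1}\theta^iY .
\]
Let $\mathcal S$ be the ring $\left(\begin{smallmatrix}\cR&\cM\\0&\ZZ/p^n\end{smallmatrix}\right)$. We have $\mathbf B_1=\left(\begin{smallmatrix}\lambda&\omega\\0&0\end{smallmatrix}\right)$ and $\mathbf B_{i+1}=\mathbf B_1\mathbf B_i+\theta\mathbf B_i$. By Lemma \ref{Lring}, $\mathcal S$ contains $Y^{\pm1}$ and the polynomial matrices $\mathbf A^{\pm1}$, $\mathbf B_i$ and $p\ph\mathbf B_i$. The map $\tau$ sends polynomial matrices in $\mathcal S$ into $\mathcal S[[e]]$.

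Let $\mathbf Z=\tau Y\cdot Y^{-1}$. By (\ref{Etaylor}), $\ph\mathbf Z=\mathbf Z\mathbf T$, where
\[
\mathbf T=Y\,\tau\mathbf A\Bigl(\sum_{i\ge0}\frac{\ell^i}{i!}\tau\ph\mathbf B_i\Bigr)\mathbf A^{-1}Y^{-1}\in\mathcal S[[e]] .
\]
Let $(X,Z)$ and $(T,T')$ be the top rows of $\mathbf Z$ and $\mathbf T$. Then
\[
X=U^{-1}\tau U,\qquad Z=\tau y-yX,\qquad \ph X=XT,\qquad \ph Z-Z=XT' .
\]
Subscripts now denote coefficients of powers of $e$. Since $\ph\mathbf Z\equiv1\bmod e^2$, we have $T_0=1$, $T'_0=0$, $T_1=-\lambda$ and $T'_1=y\lambda-\omega U$. By Step 1 and (\ref{Ecrude}), $\deg_nT_i<iu$ for $i\ge1$. Induction gives $\deg_nX_i<iu$ for $i\ge1$. These $X_i$ are divisible by $p$, so for $i,l\ge1$,
\[
\deg_n(X_iT'_l)<iu+t_{n-1}<(i+l)u .
\]
Also $\deg_nT'_l<2u$ for all $l$. If $\eps=1$, then (\ref{Etaylor}) shows that each coefficient of $(\ph-1)(\tau z-z)$ has $\deg_{j+1}$ at most $2v_j<2u$.

Put $\Xi=Z/p^n+\eps(\tau z-z)/p^{j+1}$. The preceding bounds give
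\[
\Xi-\ph\Xi=\cF e+\sum_{i\ge2}R_ie^i,\qquad \deg R_i<iu .
\]
Hence $\deg\Xi_i\le iu$, with equality when $i$ is a power of $p$. So $\Xi$ converges at $r$ if and only if $r>u$.

Let $r>v_j$ be rational, and put $\xi=y/p^n+\eps z/p^{j+1}$. Then $X$ converges at $r$ by Lemma \ref{Ldisc}, so $\tau\xi$ converges at $r$ if and only if $\Xi$ does. For $\gamma\in\Gamma^r$, we have $p^j\mid\nu(\gamma)$ and
\[
\gamma\xi-\xi=\beta(\gamma)/p^n+\eps\nu(\gamma)/p^{j+1}.
\]
This vanishes exactly when $\rho(\gamma)=1$. By Lemma \ref{Ldisc}, $\rho(\Gamma^r)=1$ if and only if $r>u$.
\end{proof}

\subsection{Conditions on the last jump}

Suppose $H$ is large. Let $u'$ be the last jump of $\rho\bmod\Omega$, and let $A=pu'$. Passing to $H/\Omega$ replaces $I$ by $pI$. So Proposition \ref{Plast}, or Schmid's formula when $j=1$, gives
\begin{equation}\label{Eprev}
u'=\max(D',\ v_{j-1}+b/p),\qquad\text{and}\quad u'\ge D''+v/2\ \text{ in type }(-).
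\end{equation}
Let $\omega_0\in W(k)[x]$ be a lift of $\bar\omega$ of degree $d$, and put
\[
J=(\eps g_0\theta g+\eps'\omega_0g)/p^j .
\]
Then $\deg J=b+\deg_jg\le b+v_j$, with equality if $p\nmid v_j$.

\begin{lemma}\label{Lcirc}
If $H$ is large, then $I^\circ-p\ph I-J^\circ$ has degree less than $A$.
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if its degree is less than $A$ or at most $pv_{j-1}+b$. The latter number is at most $A$ and is prime to $p$. By (\ref{EI}), it therefore suffices to show that $h\omega/p^n-J$ is negligible. We use (\ref{Eh}) and the bounds
\[
v_{j-1}<u',\qquad t_{n-2}\le\max(D'',v_{j-1})\le u'\quad(n\ge3).
\]

The term $q\omega(g+g^*)/p^{n-s}$ vanishes if $n\le s$. Otherwise it differs from $\eps'\omega_0(g+g^*)/p^j$ by a term of degree at most $t_{n-s}+v_{j-1}$. If $s\ge2$, this is less than $2u'$. If $s=1$, then $p\ge3$ and $t_{n-1}\le\frac32u'$, so it is again less than $A$. The term $\eps'\omega_0g^*/p^j$ has degree at most $pv_{j-1}+b$. This finishes type $(+)$.

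In type $(-)$, the remaining term is
\[
(1-q)\omega/2^n=\eps g_0\theta g/2^j-\eps g_0\ph\eta/2^{j-1}+2g_0I+(1-q-2g_0)\omega/2^n .
\]
The first summand belongs to $J$. The second has degree at most $2v_{j-1}+b$. The third has degree at most $v+D'<2u'$. The fourth has degree at most $2v+t_{n-2}$, because $1-q-2g_0\in\cN\cap4\WW$.

If $t_{n-2}>v_{j-1}$, then $D''\ge t_{n-2}>v$, and (\ref{Eprev}) gives $2v+t_{n-2}<2D''+v\le A$. If $t_{n-2}\le v_{j-1}$, then $2v+t_{n-2}\le2v_{j-1}+b$, provided $j\ge3$ or $\eps=1$. Finally, if $j=2$ and $\eps=0$, then $n=s+2\ge4$ and $t_{n-2}>v=v_{j-1}$, so the first alternative applies.
\end{proof}

\begin{proposition}\label{Pnec}
Let $Q$ be a nontrivial metacyclic $p$-group with cyclic center. The filtration of every surjection $\rho:\Gamma\to Q$ satisfies the condition among {\rm(a)--(d)} that applies to $Q$.

In case {\rm(d)}, let $(A,a,b)$ be the triple and let $b_0=u(Q/\Phi(Q))$. If $A\le S$, then $a=v_j>u'$ and
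\begin{equation}\label{Egap}
(p-1)a>b+(1-1/p)b_0 .
\end{equation}
\end{proposition}

\begin{proof}
The cyclic case is Schmid's. Otherwise we use Lemma \ref{Lgroup} and Proposition \ref{Plast}. Note that $D\ge\deg I^\circ$, and that $p\nmid D$ if this inequality is strict.

For $D_4$, (\ref{Efour}) gives $\deg I^\circ=\deg\bar f+\deg(\bar f+\bar g)$. The characters $\beta$ and $\beta+\nu$ cut out the two four-subgroups, so (b) holds. For $Q_8$, we have $\deg I^\circ=\deg(\bar f^2+\bar f\bar g+\bar g^2)$. This is $2\max(d,v)$ if $d\ne v$, and is at most $2v$ if $d=v$. Since $u(\rho)=\max(D,3v/2)$, (c) holds.

In type $(-)$ with $j=1$ and $n\ge3$, we have $t_{n-1}=d_{n-1}=D'>\max(d,v)$. Proposition \ref{Plast} for the dihedral group $Q/C$ gives $u(Q/C)=d_{n-1}$. By (\ref{Ehomega}), $\deg_n(h\omega)\le v+d_{n-1}<2d_{n-1}$. Hence $\deg I^\circ=2d_{n-1}$, and (a) holds.

Now let $H$ be large. The numbers $A$ and $b$ defined above are those of (d), and $a=\max(u',v_j)$. We claim that $b<(p-1)u'$. Since $b\le u'$, we may assume $p=2$. In type $(+)$, we have $u'\ge d_2\ge2b$. In type $(-)$, the group $Q/\Omega$ is nonabelian with two generators. Its last ramification group is central \cite[IV, Prop.\ 10]{Se}, and so lies in its Frattini subgroup. Thus $u'>b$, which proves the claim.

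If $A>S$, then $u'=D'$ by (\ref{Eprev}), and $\deg I^\circ=A$ by Lemma \ref{Lcirc}. So $u(\rho)=D\in\Sigma(A)$. If $A\le S$, the claim gives $a>u'$, so $a=v_j$. Lemma \ref{Lcirc} then gives $\deg I^\circ\le S$, with equality if $A<S$ and $p\mid S$. Since $u(\rho)=\max(D,a+b/p)$, (d) holds.

For odd $p$, (\ref{Egap}) follows from $b\le b_0\le a$. Let $p=2$. In type $(+)$, it follows from $a\ge b_0$ and $a\ge2u'-b\ge3b$. In type $(-)$, the group $Q/C$ has quotients $\ZZ/4$ and $D_4$, which give $a\ge2\max(v,d)=2b_0$.
\end{proof}

\section{Tame actions}\label{Stame}

In this section $P$ is any finite $p$-group. We show that (e) is necessary, and explain how to make a wild extension equivariant.

\subsection{The congruence condition}

\begin{lemma}\label{Ltame}
Let $L/K$ be $G$-Galois, with $\mu(1/x)=\zeta/x$. Then {\rm(e)} holds for this $\zeta$.
\end{lemma}

\begin{proof}
Let $\zeta_0$ be the residue of $\mu(\pi)/\pi$, for a uniformizer $\pi$ of $L$. Then $\zeta=\zeta_0^{|P|}$. Let $i_1<i_2<\cdots$ be the lower jumps of $L/L_0$, let $r_1<r_2<\cdots$ be the upper jumps, and put $n_l=|P:P^{r_l}|$.

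By \cite[IV, Props.\ 7, 9]{Se}, the $l$th graded piece embeds in $k$, with $\mu$ acting as multiplication by $\zeta_0^{i_l}$. It is thus a vector space over $\FF_p(\zeta_0^{i_l})$, so $(n_{l+1}/n_l)i_l\equiv i_l\bmod m$. Herbrand's formula reads $r_1=i_1$ and $n_{l+1}(r_{l+1}-r_l)=i_{l+1}-i_l$. By induction, $n_lr_l\equiv i_l\bmod m$. So $\zeta_0^{i_l}$ and $\zeta^{r_l}$ are conjugate over $\FF_p$.
\end{proof}

\subsection{Averaging}

Given $\zeta$, write $\Gal(\tilde L/K)=\Gamma\rtimes\langle\mu\rangle$, with $\mu(1/x)=\zeta/x$. Every $\mu$-equivariant surjection $\Gamma\to P$ defines a $G$-Galois extension of $K$.

\begin{lemma}\label{Laverage}
Let $V\subset P$ be abelian and normal in $G$. Let $\rho':\Gamma\to P$ be a homomorphism that is equivariant modulo $V$. Then there is an equivariant homomorphism $\rho\equiv\rho'\bmod V$ whose restriction to $\rho'^{-1}(V)$ is $\frac1m\sum_{i=0}^{m-1}\mu^i\circ\rho'\circ\mu^{-i}$.
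\end{lemma}

\begin{proof}
The group $\Gamma\rtimes\langle\mu\rangle$ has $p$-cohomological dimension $1$, so its map to $G/V$ lifts to $G$. After conjugation by an element of $V$, the lift sends $\mu$ to $\mu$. Its restriction $\rho_1$ to $\Gamma$ is then equivariant. Write $\rho'=\kappa\rho_1$, where $\kappa:\Gamma\to V$ is a cocycle. Replace $\kappa$ by its average over $\langle\mu\rangle$.
\end{proof}

\section{Main results}\label{Smain}

We first solve two embedding problems with control on the last jump. Theorem \ref{Tmain} then follows by induction on $|P|$.

\subsection{Two embedding problems}

In cases (a) and (b), let $B(Q)$ be the argument of $\Sigma$. In cases (c) and (d), let $B(Q)=\max(A,S)$. This number depends only on the filtration of $Q/C$.

\begin{proposition}\label{Pembed}
Let $\rho:\Gamma\to Q$ be as in Proposition \ref{Pnec}.
\begin{enumerate}
\item[(i)] There is a homomorphism $\rho'\equiv\rho\bmod C$ with $u(\rho')\le B(Q)$. For $Q=Q_8$, the least possible $u(\rho')$ is $\max(3v/2,\deg(\bar f^2+\bar f\bar g+\bar g^2))$.
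\item[(ii)] In case {\rm(d)}, suppose $A\le S$, and let $w\in\Sigma(A,a,b)$ with $w\le S$. Then there is a homomorphism $\rho'\equiv\rho\bmod\Omega$ such that $\rho'(\Gamma^r)$ equals $\Omega$ for $u'<r\le a$, equals $C$ for $a<r\le w$, and is trivial for $r>w$.
\end{enumerate}
\end{proposition}

\begin{proof}
For cyclic $Q$, part (i) follows from Schmid's formula. In the other cases, the coefficients of $I$ in degrees above $D'$ lie in $p^{-1}W(k)/W(k)$, which we identify with $k$. Adding $p^{n-1}f'$ to $f$, with $f'$ reduced, preserves $\rho\bmod C$ and adds $-\theta f'/p$ to $I$. So the coefficients of $I$ in degrees that exceed $D'$ and are prime to $p$ can be prescribed freely. Setting them to zero gives
\[
u(\rho')=\max(\deg I^\circ,\ D',\ v_j+b/p).
\]
Part (i) follows from the values found in the proof of Proposition \ref{Pnec}.

For (ii), let $g'$ be reduced and substitute
\[
(g,f)\mapsto(g+p^{j-1}g',\ f+\eps p^{n-2}g').
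\]
This is (\ref{Elift}) for $H/\Omega$, so it preserves $\rho\bmod\Omega$ and $pI$. It adds $\eps'p^{n-1}g'$ to $h\bmod p^n$, and adds $\eps p^{n-2}g'$ to $\omega\bmod p^{n-1}$. By (\ref{EI}), it adds $(g'g'')^\circ/p$ to $I^\circ$, where $g''=\eps g_0+\eps'\omega_0$. Modulo $p$, the polynomial $g''$ has degree $b$; let $\kappa_1\ne0$ be its leading coefficient.

Let $l$ be a multiple of $p$ with $a<l\le S$, and take $g'=[\xi]x^{l-b}$ with $\xi\in k$. This adds $\kappa_1\xi$ to the coefficient of $x^l$ in $I^\circ$, and does not affect the higher coefficients of $I^\circ$. If $l<S$, it preserves the equality $v_j=a$.

The value $l=S$ arises only if $p\mid S$. Then $p\nmid a$, so the coefficient of $x^a$ in $g/p^j$ is some $\xi_0\in k^*$. By Lemma \ref{Lcirc}, the new coefficient of $x^S$ in $I$ is $\kappa_0+\kappa_1(\xi_0+\xi)$, where $\kappa_0$ is the coefficient of $x^S$ in $p\ph I$. To preserve $v_j=a$ we need $\xi_0+\xi\ne0$. If $w=S$, choose such a $\xi$ for which the new coefficient is nonzero. If $w<S$, the triple is exceptional, so $A=S$. Then $u'$ is an integer, so $u'=D'$ and $\kappa_0\ne0$. Hence we can choose such a $\xi$ for which the new coefficient vanishes.

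Treat the remaining $l$ in decreasing order, and then adjust $f$ as in (i). In this way we keep $v_j=a$, and we arrange that $D=w$ if $w$ is an integer and $D\le a$ if $w=a+b/p$. Proposition \ref{Plast} gives $u(\rho')=w$. Modulo $\Omega$ and modulo $C$, the last jumps of $\rho'$ are $u'$ and $a$. This proves (ii).
\end{proof}

\subsection{The filtrations that occur}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The conditions are necessary by Proposition \ref{Pnec} and Lemma \ref{Ltame}.

Conversely, assume (a)--(e) and $P\ne1$. Put $w=u(P)$ and $N=P^w$. Each of (a)--(d) implies $u(Q)>u(Q/C)$, so $N$ maps into $C$ for every $Q$. The group $P$ embeds in the product of its quotients with cyclic center. Hence $N$ is central and elementary abelian. The same argument applies to each $P/P^{r+}$, and induction shows that the jumps lie in $\ZZ[1/p]$.

By induction, there is an equivariant surjection $\bar\rho:\Gamma\to P/N$ with the prescribed filtration. Call a quotient $Q$ with cyclic center a \emph{top quotient} if $u(Q)=w$. Then $Q/C$ is a quotient of $P/N$. Let $w(Q)$ be the least last jump of a lift to $Q$ of the map $\Gamma\to Q/C$ induced by $\bar\rho$.

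\emph{Claim. Suppose that $w(Q)\le w$ for every top quotient $Q$, with equality unless $w$ is an integer prime to $p$. Then the filtration occurs.}

For each nonzero linear form $\chi$ on $N$, choose a normal subgroup of $P$ that is maximal among those meeting $N$ in $\ker\chi$. The quotient $Q_\chi$ is a top quotient. Lift $\bar\rho$ to $P$. After twisting by a homomorphism $\Gamma\to N$, the lift has last jump at most $w$ in $Q_\chi$ for all $\chi$ in a basis. It is then trivial on $\Gamma^r$ for $r>w$. By Lemma \ref{Laverage}, there is an equivariant lift $\rho$ with the same property. It remains to arrange $\rho(\Gamma^w)=N$, since then $\rho(\Gamma^r)=P^r$ for all $r$.

If $w$ is not an integer prime to $p$, then $w(Q_\chi)=w$ for every $\chi$. So no $\chi$ vanishes on $\rho(\Gamma^w)$, as required.

Otherwise, let $\xi$ lie in the $\zeta^w$-eigenspace of $\mu$ on $N\otimes k$. Twist $\rho$ by the equivariant homomorphism $\Gamma\to N$ with Artin--Schreier class $\xi x^w$. For each $\chi$, there is at most one value of $\chi(\xi)$ for which $\chi$ vanishes on the new image of $\Gamma^w$. By (e), the Frobenius conjugates of the eigenspace span $N\otimes k$, so no $\chi$ vanishes on the eigenspace. A general $\xi$ therefore works. This proves the claim.

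Call a top quotient \emph{critical} if it falls under (c) or (d), with $A\le S$ and $w\le S$.

\emph{Case 1: no top quotient is critical.} For a top quotient $Q$, we have $w\in\Sigma(B(Q))$. By Proposition \ref{Pembed}(i), $w(Q)\le B(Q)\le w$. If $w$ is not an integer prime to $p$, then $w=B(Q)$, and $Q$ does not have an exceptional triple. So $w(Q)\ge B(Q)$ by Proposition \ref{Pnec}. The claim applies.

\emph{Case 2: some critical $Q$ falls under {\rm(d)}.} Here $P$ is metacyclic, so $P/\Phi(P)=Q/\Phi(Q)$. The filtration on $Q/C$ occurs, so Proposition \ref{Pnec} gives $a>u'$ and (\ref{Egap}).

We first show that $P^a$ has exponent $p$. If not, there is a quotient $Q'$ with cyclic center such that $(Q')^a$ contains an element of order greater than $p$. If $Q'$ falls under (a) or (b), then $u(Q')\ge pa$. If it falls under (c) or (d), its triple $(A',a',b')$ satisfies $A'\ge pa$ and $b'\le b_0$, and $u(Q')\ge A'-(1-1/p)b'$. In all cases, (\ref{Egap}) gives
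\[
w\ge pa-(1-1/p)b_0>a+b,
\]
which is a contradiction.

Since $P^a$ is metacyclic, it follows that $|P^a|\le p^2$. Its image in $Q$ is a noncentral normal subgroup contained in $\Omega$, and so equals $\Omega$. Thus $P^a\simeq\Omega$, the group $N$ has order $p$, and $P^r=N$ for $a<r\le w$. Moreover
\[
P=(P/P^a)\times_{Q/\Omega}Q .
\]
Combine $\bar\rho\bmod P^a$ with Proposition \ref{Pembed}(ii). This gives $\rho':\Gamma\to P$ with the prescribed filtration, equivariant modulo $P^a$. Let $\rho$ be given by Lemma \ref{Laverage}, with $V=P^a$.

For $r\in\{a,w\}$, condition (e) says that $\mu$ acts on $P^r/P^{r+}$ by the scalar $\zeta^r\in\FF_p$. By Lemma \ref{Ltame}, it acts by the same scalar on the $r$th graded piece of every finite $\mu$-stable quotient of $\Gamma$. So averaging does not change the map $\Gamma^r\to P^r/P^{r+}$. Hence $\rho$ has the prescribed filtration.

\emph{Case 3: some critical $Q$ is $Q_8$.} Now $a=b$, $P^a=P$ and $w\le2a$. Any quotient $\ZZ/4$ or $D_4$ has last jump at least $2a$. Let $Q'$ be a nontrivial quotient with cyclic center, other than $\ZZ/2$, $\ZZ/4$, $D_4$ and $Q_8$. By Lemma \ref{Lgroup}, $Q'$ has $\ZZ/4$ or $D_4$ as a proper quotient, so $u(Q')>2a$. This is impossible. Therefore $P$ has exponent $4$, and is $Q_8$ or $\ZZ/4\rtimes\ZZ/4$.

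In the latter group, the three subgroups of order $2$ of the center $\Phi(P)$ have quotients $Q_8$, $D_4$ and $\ZZ/4\times\ZZ/2$. All three have last jump $w=2a$. So, for both groups, $N=\Phi(P)$ and $\mu$ acts trivially on $N$. Thus $\zeta^w=1$.

We choose $\bar\rho$ anew. Identify $P/N$ with $\FF_4$, so that $\mu$ acts by a scalar. Then $(P/N)\otimes k=k\times k$, and by (e) we may order the factors so that $\mu$ acts by $(\zeta^a,\zeta^{-a})$. Let $\bar\rho$ have Artin--Schreier class $(F_1,F_2)$, where
\[
F_1=x^a,\qquad F_2=\begin{cases}\xi x^{w-a}\text{ with }\xi\in k\setminus\FF_4&\text{if $w$ is an even integer},\\0&\text{otherwise}.\end{cases}
\]
It is equivariant. Its three quadratic characters have classes $\kappa F_1+\kappa^{-1}F_2$, for $\kappa\in\FF_4^*$, and all of these have degree $a$. So $\bar\rho$ has the prescribed filtration.

The norm form $\bar f^2+\bar f\bar g+\bar g^2$ equals $F_1F_2$. By Proposition \ref{Pembed}(i), $w(Q)=w$ if $w$ is even or equals $3a/2$, and $w(Q)=3a/2<w$ if $w$ is odd. The other top quotients are not critical, and are handled as in Case 1. The claim applies.
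\end{proof}

\section{Explicit families}\label{Sex}

Here the theorem is written out in terms of sequences of jumps. The first family includes $\ZZ/p^n\rtimes(\ZZ/p^n)^*$ for odd $p$.

\begin{corollary}
Let $G=\langle\sigma\rangle\rtimes(\langle c\rangle\times\langle\mu\rangle)$, where $\sigma,c,\mu$ have orders $p^n,p^j,m$. Suppose that $\mu$ acts nontrivially on $\langle\sigma\rangle$, with kernel of order $m'$, and that $c$ acts by $1+p^s$, where $1\le s\le n$. Let $u_0=v_0=0$. Positive numbers $u_1\le\dots\le u_n$ and $v_1\le\dots\le v_j$ are the jumps induced on $\langle\sigma\rangle$ and on $P/\langle\sigma\rangle$ by a filtration that occurs if and only if:
\begin{enumerate}
\item[(i)] $v_l\in\Sigma(pv_{l-1})$ for $1\le l\le j$, and $u_i\in\Sigma(pu_{i-1})$ for $1\le i\le s$;
\item[(ii)] $u_i\in\Sigma(pu_{i-1},\max(u_{i-1},v_{i-s}),u_1)$ for $s<i\le n$;
\item[(iii)] $\gcd(m,u_1)=m'$, and $u_i\equiv u_1$ and $v_l\equiv0$ modulo $m\ZZ[1/p]$ for all $i,l\ge1$.
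\end{enumerate}
\end{corollary}

\begin{proof}
The $\mu$-stable normal subgroups of $P$ are the groups $\langle\sigma^{p^i},c^{p^l}\rangle$ with $i\le l+s$. The quotient has cyclic center exactly when $i=0$, $l=0$ or $i=l+s$. Conditions (a) and (d) for these quotients are (i) and (ii), and (e) is (iii).

The proof of sufficiency needs no other quotients. Indeed, these quotients separate the elements of $P$. The dual of $N$ has a basis of $\mu$-eigenvectors $\chi$, for which $Q_\chi$ can be taken among them. Finally, every proper $\mu$-stable subgroup of $N$ is killed by such a $\chi$.
\end{proof}

For example, $(u_1,u_2,u_3)=(1,\frac73,\frac{19}3)$ and $(v_1,v_2)=(2,6)$ occur for $\ZZ/27\rtimes(\ZZ/27)^*$. Here $u_3<pu_2$, which cannot happen when $P$ is cyclic.

\begin{corollary}
Let $p=2$, and let $G$ be dihedral, semidihedral or generalized quaternion of order $2^{n+1}\ge16$. A sequence $0<u_0\le u_1\le\dots\le u_n$ is the sequence of upper jumps, with multiplicity, of a $G$-Galois extension of $K$ if and only if $u_0$ and $u_1$ are odd integers, $u_2\in\Sigma(u_0+u_1)\cup\{2u_1\}$, and $u_i\in\Sigma(2u_{i-1})$ for $i\ge3$.
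\end{corollary}

\begin{proof}
The proper nontrivial quotients with cyclic center are $\ZZ/2$ and dihedral groups. The three quadratic characters have jumps $u_0,u_1,u_1$, in any order. Apply (a) and (b).
\end{proof}

By Theorem \ref{Tmain}, a filtration on a metacyclic $p$-group occurs as soon as it occurs on each quotient with cyclic center. This fails for groups with three generators.

\begin{example}
Let $p$ be odd and $P=(\ZZ/p^2)^2\rtimes\langle c\rangle$, where $c$ has order $p$ and acts by $1+p$. Consider the filtration
\[
P\supset\Phi(P)\times\langle c\rangle\supset\Phi(P)\supset1
\]
with jumps $1$, $p-1$ and $p-1+1/p$. A nontrivial quotient with cyclic center is either $\ZZ/p$, with jump $1$ or $p-1$, or $\ZZ/p^2\rtimes\ZZ/p$, with exceptional triple $(p,p-1,1)$. So the filtration occurs on each such quotient.

Suppose that it occurs on $P$. The surjections $(\ZZ/p^2)^2\to\ZZ/p^2$ give pairs $(g,f)$ with a common $g$ and with $\bar f=\xi x$, where $\xi$ takes $p^2-1$ distinct values. Let $\kappa$ be the coefficient of $x^{p-1}$ in $\bar g$. By (\ref{EI}), the coefficient of $x^p$ in $I$ is $-(\xi^p+\kappa\xi)$. It must vanish by Proposition \ref{Plast}. This allows at most $p$ values of $\xi$, a contradiction.
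\end{example}

\end{document}
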